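\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\newenvironment{condition}[1]{\par\medskip\noindent\textbf{Condition (#1).}\itshape}{\par\medskip}

\newcommand{\mbH}{\mathbb{H}}
\newcommand{\mbL}{\mathbb{L}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\hE}{\hat{\mathrm{E}}}
\newcommand{\bE}{\bar{\mathrm{E}}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\hq}{\hat{q}}
\newcommand{\hf}{\hat{f}}
\newcommand{\hT}{\hat{T}}

\begin{document}

\begin{center}
{\Large\bf Additive Regression with Imperfect Variables:\\[4pt]
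A Short Proof of the Asymptotic Theory}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\small
\begin{quotation}
\noindent{\it Abstract:}
In this paper, we give a short proof of the asymptotic theory of Jeon and Van Bever (2022) for smooth backfitting with Hilbert-space-valued responses and imperfectly observed variables. We recover their theorems on uniqueness, algorithm convergence, error rates and asymptotic distribution. A variance inequality inverts the backfitting equation, a covariance identity gives the bias without any boundary expansion, and one pointwise inequality compares the imperfect predictors with the true ones. No earlier result on backfitting is used. The argument also needs less of the predictor errors, which only have to be small relative to the bandwidths for the error rates to hold.
\end{quotation}
\normalsize

\section{Introduction}

Regression variables are often estimated rather than observed. Principal component scores depend on estimated eigenfunctions, and a density-valued response is usually seen only through a sample. With several predictors, additive models are attractive for such data because their components can be estimated at low-dimensional rates (Stone (1985)). A standard kernel method for these models is smooth backfitting (SBF), due to Mammen et al.\ (1999). It was carried over to predictors with small errors by Han et al.\ (2018), to Hilbert-space-valued responses by Jeon and Park (2020), and to multivariate components by Jeon et al.\ (2021a). Jeon and Van Bever (2022), called JVB below, combined these features.

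To describe their setting, let $\mbH$ be a separable Hilbert space with norm $\|\cdot\|$. We write its operations in the ordinary way and use $|\cdot|$ for Euclidean norms. Let $(\xi^i,Y^i)$, $1\le i\le n$, be i.i.d.\ copies of $(\xi,Y)$, where
\begin{align}\label{model}
Y=f_0+\sum_{j=1}^df_j(\xi_j)+\epsilon,\qquad \E(\epsilon|\xi)=0,
\end{align}
$f_0\in\mbH$, $\xi_j\in\mbR^{L_j}$ and $f_j:\mbR^{L_j}\to\mbH$. One observes only proxies $(\txi^i,\tY^i)$, which may be dependent across $i$ and satisfy
\begin{align}\label{proxy}
\max_i|\txi^i_j-\xi^i_j|=O_p(a_{nj}),\qquad \max_i\|\tY^i-Y^i\|=O_p(b_n)
\end{align}
for sequences $a_{nj},b_n\to0$. The main result of JVB is the asymptotic theory of the SBF estimator in their Theorems 1--4, which ends with its limit distribution. We prove all four theorems.

The proof in JVB uses eighteen lemmas, together with arguments from Jeon and Park (2020) and Jeon et al.\ (2021a, 2021b). It shows that the space of additive maps is closed and that a product of projections contracts it. It then expands several bias terms, whose boundary parts have to cancel, and compares each stochastic term with its error-free version by a Taylor expansion of the kernel. The simplest earlier account of SBF known to us is Hiabu et al.\ (2022), for local linear smoothing of exactly observed scalar data. It also goes through closedness and products of projections, using a compactness property that is lost when $\mbH$ is infinite-dimensional. Recent work builds on the same theory. Choi et al.\ (2026) take existence from Jeon and Park (2020), Kim and Choi (2026) adapt a uniform expansion of Jeon et al.\ (2022), and Bai et al.\ (2026) sharpen the expansion of Mammen et al.\ (1999).

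Our proof replaces these steps by three observations.
\begin{enumerate}
\item Once the constraints are absorbed into it, the population backfitting operator is coercive on tuples of components, for every $\mbH$ (Lemma \ref{stability}). This gives existence, uniqueness and stability in the supremum norm, with no need for compactness or the theory of sum spaces.
\item If the estimator is centered at the kernel-smoothed components, the bias that one component passes to another is a covariance of two quantities, each of the order of a bandwidth (Lemma \ref{bias}). The boundary is then negligible because it has small probability.
\item Replacing a predictor by its proxy changes a kernel weight by at most a fixed function of the true predictor (Lemma \ref{design}). Thus the dependent proxies are controlled by an i.i.d.\ average, and the kernel is never differentiated.
\end{enumerate}
The error rates and the limit distribution then follow from the single equation (\ref{master}).

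Several ingredients are not ours. The random draw in Section \ref{method} is a probabilistic wording of the data-projection view of Mammen et al.\ (2001) and Hiabu et al.\ (2022). Mammen and Yu (2009) treat SBF as a perturbed integral equation of the second kind. The centered integral kernel and the passage from $L^2$ bounds to uniform bounds go back to Mammen et al.\ (1999). The variance inequality is a form of Lemma 1 of Stone (1985), and bounding a density below by the product of its marginals is also used by Chastaing et al.\ (2012). Smoothed population targets are common in kernel estimation; see Choi et al.\ (2026) for SBF. The third observation is a bracketing argument, and we treat the algorithm by the classical energy argument for Gauss--Seidel iteration. Our contribution is to combine these tools with the covariance identity, which we have not seen used for SBF.

Section \ref{method} defines the estimator, Section \ref{asymptotics} states the theorems and compares them with those of JVB, and Section \ref{conclusion} concludes. The complete proofs follow in the Supplementary Material.

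\section{Estimation method}\label{method}

In this section, we recall the estimator and write it as the solution of one linear equation. Let $D_j\subset\mbR^{L_j}$ be compact and $D=\prod_jD_j$. Suppose that $\xi$ has a density $p$ and that $p_0=\Prob(\xi\in D)>0$. Let $q=p/p_0$ on $D$, with marginal densities $q_j$ and $q_{jk}$. These are $p^D$, $p_j^D$ and $p_{jk}^D$ in JVB. The components are identified by $\int_{D_j}f_jq_j=0$.

Let $K_j$ be continuous on $[0,\infty)$, positive on $[0,1)$ and zero elsewhere. For a bandwidth $h_j$ and $x,u\in D_j$, put
\[
K_{h_j}(x,u)=\frac{h_j^{-L_j}K_j(|x-u|/h_j)}{w_j(u)},\qquad w_j(u)=\int_{D_j}h_j^{-L_j}K_j(|t-u|/h_j)\,dt.
\]
The denominator is positive under our conditions. Multiplying $K_j$ by a constant has no effect, so we take $\int_{\mbR^{L_j}}K_j(|t|)dt=1$. The bias and variance formulas of JVB are to be read with this normalization.

Given a point $U\in D$, draw $X_1,\ldots,X_d$ independently from the densities $K_{h_j}(\cdot,U_j)$. Note that $|X_j-U_j|\le h_j$. We choose $U$ in two ways.
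\begin{itemize}
\item Under $\bE$, the point $U$ has density $q$.
\item Under $\hE$, the data are fixed, an index $i$ is uniform among the $N$ indices with $\txi^i\in D$, and $U=\txi^i$. Inside $\hE$, the symbols $\tY$ and $\epsilon$ mean $\tY^i$ and $\epsilon^i$.
\end{itemize}
For $J\subset\{1,\ldots,d\}$, let $\bar q_J$ and $\hq_J$ be the respective densities of $X_J=(X_j:j\in J)$. Conditional expectations given $X_J=x_J$ are always the versions given by Bayes' formula. Thus $\hq_j$ and $\hq_{jk}$ are kernel density estimators, and $\hat m_j=\hE(\tY|X_j=\cdot)$ is the Nadaraya--Watson estimator.

The SBF estimator of JVB consists of $\hf_0=\hE\tY$ and a square integrable solution $\hf=(\hf_1,\ldots,\hf_d)$ of
\begin{align}\label{sbf}
\hf_j=\hat m_j-\hf_0-\sum_{k\ne j}\hE(\hf_k(X_k)|X_j=\cdot),\qquad \hE\hf_j(X_j)=0,\qquad 1\le j\le d.
\end{align}
The SBF algorithm starts from a square integrable $\hf^{[0]}$ that satisfies these constraints. In round $r$, it computes $\hf_j^{[r]}$ for $j=1,\ldots,d$ from the right side of the first equation in (\ref{sbf}), using $\hf_k^{[r]}$ for $k<j$ and $\hf_k^{[r-1]}$ for $k>j$.

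Let $\mbL$ be the Hilbert space of tuples $g=(g_j:D_j\to\mbH)_{j=1}^d$ with squared norm $\|g\|_2^2=\sum_j\int\|g_j\|^2q_j$, and put $\|g\|_\infty=\max_j\sup_{D_j}\|g_j\|$. Define
\[
(Tg)_j(x_j)=\sum_{k\ne j}\int_{D_k}t_{jk}(x_j,x_k)g_k(x_k)\,dx_k,\qquad t_{jk}=\frac{q_{jk}}{q_j}-q_k,
\]
and define $\hT$ and $\hat t_{jk}$ in the same way from $\hq$. We have $\int(Tg)_jq_j=0$ for every $g$. Hence, if $\int\psi_jq_j=0$ for all $j$, then
\begin{align}\label{absorb}
(I+T)g=\psi\iff g_j+\sum_{k\ne j}\int g_k\frac{q_{jk}}{q_j}\,dx_k=\psi_j\ \text{ and }\int g_jq_j=0\ \text{ for all }j.
\end{align}
The same holds for $\hT$ and $\hq$ when the $\hq_j$ are bounded away from zero. So (\ref{sbf}), including its constraints, is the equation
\begin{align}\label{operator}
(I+\hT)\hf=(\hat m_j-\hf_0)_{j=1}^d.
\end{align}

\section{Asymptotic properties of the estimator}\label{asymptotics}

Let $D_j^-(t)$ consist of the points of $D_j$ at distance at least $t$ from $\partial D_j$. Let $D_j^+$ be the closed $\varepsilon$-neighborhood of $D_j$, for some fixed $\varepsilon>0$, and let $D^+=\prod_jD_j^+$. The results involve the sequences
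\[
h=\max_jh_j,\qquad \rho=\max_j\frac{a_{nj}}{h_j},\qquad \sigma=\max_j(nh_j^{L_j})^{-1/2},\qquad \lambda_j=\bigg(\frac{\log n}{nh_j^{L_j}}\bigg)^{1/2}.
\]
Conditions and theorems carry the labels of their counterparts in JVB.

\subsection{Uniqueness and algorithm convergence}

\begin{condition}{B}
For all $j$ and all $k\ne j$:
\begin{itemize}
\item[\rm(B1)] For some $\alpha>2$, $\E\|Y\|^\alpha$ is finite and $\E(\|Y\|^\alpha|\xi=\cdot)$ is bounded on $D$.
\item[\rm(B2)] $p$ is bounded on $D^+$, and its restriction to $D$ is positive and continuous.
\item[\rm(B3)] The set $D_j$ is convex.
\item[\rm(B4)] $K_j$ is Lipschitz continuous.
\item[\rm(B5)] $h\to0$, $\log n=o(nh_j^{L_j}h_k^{L_k})$, and $\sigma=O(n^{-1/\alpha-\beta})$ for some $\beta>0$.
\item[\rm(B6)] $\rho\to0$.
\end{itemize}
\end{condition}

The hypotheses of each of the four theorems of JVB imply condition (B). Their (B4) asks for a kernel with Lipschitz derivatives, and their (B6) asks for $a_{nj}=o(h_j^{L_j})$ and $a_{nj}=o(h_j^{1+L_j/2})$. Either of these two bounds gives $\rho\to0$.

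\begin{theorem}\label{thm1}
Under condition (B), there are constants $C>0$ and $\tau\in(0,1)$ for which the following holds with probability tending to one. The system (\ref{sbf}) has exactly one solution, and for every starting value,
\[
\|\hf^{[r]}-\hf\|_\infty\le C(1+\|\hf^{[0]}\|_2)\,\tau^r,\qquad r\ge1.
\]
The same bound holds for $\|\hf^{[r]}-\hf\|_2$ and all $r\ge0$.
\end{theorem}

Condition (B7) of JVB bounds $\|\hf^{[0]}\|_2$. Theorem \ref{thm1} therefore contains their geometric $L^2$ convergence, as well as their almost everywhere and almost uniform convergence.

\subsection{Error rates}

Let $\mcF$ be the sigma-field generated by all the $\xi^i$ and $\txi^i$.

\begin{condition}{C}
\begin{itemize}
\item[\rm(C1)] Each $f_j$ is H\"older continuous on $D_j^+$, with exponent $\nu_j\in(0,1]$.
\item[\rm(C2)] Given $\mcF$, the $\epsilon^i$ are independent with mean zero, and $\E(\|\epsilon^i\|^2|\mcF)\le C$ almost surely for a constant $C$.
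\end{itemize}
\end{condition}

As usual, we take H\"older exponents to be at most one, since a larger exponent forces a constant map. Conditions (C3) and (C4) of JVB are not needed. In the pointwise statements below, $x_j$ is nonrandom and may depend on $n$.

\begin{theorem}\label{thm2}
Suppose that (B) and (C) hold, and put $\chi_n=\sum_kh_k^{\nu_k}+\sigma+b_n$. For every $j$, the error $\hf_j-f_j$ is (i) $O_p(\chi_n)$ in $L^2(D_j)$; (ii) $O_p(\chi_n)$ at each $x_j\in D_j$; (iii) $O_p(\chi_n+\lambda_j)$ uniformly on $D_j$.
\end{theorem}

For smoother components we use the next condition. The further condition (D3) of JVB holds automatically for a radial kernel.

\begin{condition}{D}
Each $f_j$ is Lipschitz continuous on $D_j^+$ and of class $C^2$ on $D_j$, and $p$ is of class $C^1$ on $D$.
\end{condition}

\begin{theorem}\label{thm3}
Suppose that (B), (C2) and (D) hold, and put $\chi_n'=h^2+\sigma+h\rho+b_n$. For every $j$, the error $\hf_j-f_j$ is
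\begin{itemize}
\item[(i)] $O_p(\chi_n')$ in $L^2(D_j^-(2h_j))$, and $O_p(h_j^{3/2}+\chi_n')$ in $L^2(D_j)$;
\item[(ii)] $O_p(\chi_n')$ at each $x_j\in D_j^-(2h_j)$, and $O_p(h_j+\chi_n')$ at each $x_j\in D_j$;
\item[(iii)] $O_p(\chi_n'+\lambda_j)$ uniformly on $D_j^-(2h_j)$, and $O_p(h_j+\chi_n'+\lambda_j)$ uniformly on $D_j$.
\end{itemize}
\end{theorem}

Theorem \ref{thm2} has the rates of JVB. In their Theorem 3, the place of $h\rho$ is taken by
\begin{align}\label{compare}
\sum_{j=1}^d\Big\{\big(h_j^{-L_j}a_{nj}+h_j^{-L_j-2}a_{nj}^2\big)\sum_{k=1}^dh_k+\sum_{k\ne j}a_{nk}\Big\},
\end{align}
which is at least $h\rho$ once $h\le1$. Hence their rates follow from ours. For bandwidths of a common order, $h\rho$ is of order $\max_ja_{nj}$, whatever the dimensions $L_j$.

\subsection{Asymptotic distribution}

Put $L=\max_jL_j$ and $s_n=n^{2/(L+4)}$.

\begin{condition}{E}
For all $j$, $h_j\asymp n^{-1/(L_j+4)}$ and the limit $\alpha_j=\lim h_jn^{1/(L+4)}$ exists. Moreover, $s_n(h\rho+b_n)\to0$.
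\end{condition}

This follows from (E2) and (E3) of JVB, by (\ref{compare}). Their (E1) is not needed. To describe the bias, let $\mu_j=\int_{\mbR^{L_j}}t_1^2K_j(|t|)dt$, let $f_j'(x_j):\mbR^{L_j}\to\mbH$ be the derivative of $f_j$, and let $\nabla_k$ be the gradient in $x_k$. Define
\[
\gamma_j=\frac{\mu_j}{2}\sum_{l=1}^{L_j}\frac{\partial^2f_j}{\partial x_{jl}^2},\qquad \delta_j=\mu_jf_j'\,\nabla_j\log q_j,\qquad \delta_{jk}=\mu_kf_k'\,\nabla_k\log q_{jk}.
\]
Since $\int tt^\top K_j(|t|)dt=\mu_jI$, these are the maps $\mathbf{c}_j$, $\boldsymbol{\delta}_j$ and $\boldsymbol{\delta}_{jk}$ of JVB. Their bias equations for $\Delta\in\mbL$ are
\begin{align}\label{Delta}
\Delta_j+\sum_{k\ne j}\int(\Delta_k-\alpha_k^2\delta_{jk})\frac{q_{jk}}{q_j}\,dx_k=\alpha_j^2\delta_j,\qquad \int(\Delta_j-\alpha_j^2\delta_j)q_j=0,
\end{align}
for $1\le j\le d$. To describe the variance, let $\omega_j=\alpha_j^{-L}$ if $L_j=L$ and $\omega_j=0$ otherwise, and define the covariance operator
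\[
\Sigma_j(x_j)=\frac{\omega_j\int K_j^2(|t|)dt}{p_0\,q_j(x_j)}\,\E(\epsilon\otimes\epsilon\,|\,\xi_j=x_j,\ \xi\in D).
\]

\begin{theorem}\label{thm4}
Suppose that (B), (C2), (D) and (E) hold. Then (i) the system (\ref{Delta}) has exactly one solution in $\mbL$; (ii) with $\Theta_j=\alpha_j^2\gamma_j+\Delta_j$, for Lebesgue almost every interior point $x$ of $D$,
\begin{align*}
\big(s_n(\hf_j(x_j)-f_j(x_j))\big)_{j=1}^d&\overset{d}{\longrightarrow}\big(\Theta_j(x_j)+G_j\big)_{j=1}^d,\\
s_n\Big(\hf_0-f_0+\sum_{j=1}^d(\hf_j(x_j)-f_j(x_j))\Big)&\overset{d}{\longrightarrow}\sum_{j=1}^d\big(\Theta_j(x_j)+G_j\big),
\end{align*}
where the $G_j$ are independent centered Gaussian elements of $\mbH$ with covariance operators $\Sigma_j(x_j)$.
\end{theorem}

For example, let $L_j\equiv L\le3$ and $a_{nj}\asymp n^{-a}$. Condition (E) asks for $a>2/(L+4)$, whereas (E3) of JVB asks for $a>(L+1)/(L+4)$. Predictors that are accurate to order $n^{-1/2}$ are thus covered for $L=2$ and $L=3$, as well as for $L=1$.

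\section{Conclusion}\label{conclusion}

We have derived Theorems 1--4 of JVB, under weaker conditions, by inverting one coercive operator and applying the inverse to one residual. Beyond textbook analysis and probability, the only result quoted is Bernstein's inequality in a Hilbert space. JVB also give finite-sample results, verify (\ref{proxy}) in many examples, and transfer the four theorems to Riemannian responses by parallel transport. We neither use nor revisit those parts of their paper.

\newpage
\setcounter{equation}{0}
\setcounter{subsection}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thesubsection}{S.\arabic{subsection}}

\centerline{\bf\large Supplementary Material}
\bigskip

Throughout, condition (B) holds, $n$ is large, and $c,C$ are positive constants that may change from line to line. Write $\lambda(v)=(\log n/(nv))^{1/2}$, so that $\lambda_j=\lambda(h_j^{L_j})\le\sigma\sqrt{\log n}$. By (B5),
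\begin{align}\label{small}
n\lambda_j^\alpha\to0,\qquad h\lambda_j+\lambda(1)=o(h^2+\sigma).
\end{align}
Indeed, $h\lambda_j\le(h^2+\sigma)\sqrt{\sigma\log n}$ and $h^2+\sigma\ge h^2+(nh)^{-1/2}\ge n^{-2/5}$.

Let $|u|_h=\max_j|u_j|/h_j$. In proving statements about $O_p$, $o_p$ or weak limits, we may assume that
\begin{align}\label{sure}
\max_i|\txi^i-\xi^i|_h\le M\rho
\end{align}
for a fixed $M$. To see this, replace all $\txi^i$ by $\xi^i$ when (\ref{sure}) fails. The proxies remain $\mcF$-measurable, and by (\ref{proxy}) the upper limit of the probability of a replacement tends to zero as $M\to\infty$.

Call a map \emph{regular} if it is bounded by $n^C$ and is Lipschitz in $x$ with constant $n^C$. Regularity is preserved by products, averages, and division by a regular function that is at least $c$. Since $h_j\ge1/n$, Lemma \ref{kernel} shows that the kernels are regular. All regularity requirements below follow from these rules.

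\subsection{General lemmas}

We use Bernstein's inequality in the following form (Bosq (2000), Theorem 2.6; see also Pinelis (1994)). If $Z_i$ are independent centered elements of $\mbH$ with $\|Z_i\|\le b$ and $\sum_i\E\|Z_i\|^2\le V$, then
\[
\Prob\Big(\Big\|\sum_iZ_i\Big\|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2V+2bt/3}\Big),\qquad t>0.
\]

\begin{lemma}\label{maximal}
Let $0<v=v_n\le1$. Let $Z_1,\ldots,Z_n$ be independent regular random maps from a fixed bounded Euclidean set to $\mbH$. Suppose that $\|Z_i(x)\|\le C/(v\lambda(v))$ and $n^{-1}\sum_i\E\|Z_i(x)\|^2\le C/v$ for all $x$. Then, with probability at least $1-1/n$,
\[
\sup_x\Big\|n^{-1}\sum_i(Z_i(x)-\E Z_i(x))\Big\|\le C'\lambda(v),
\]
where $C'$ depends only on the set and on the constants in the hypotheses.
\end{lemma}

\begin{proof}
At a fixed $x$, the average exceeds $z\lambda(v)$ in norm with probability at most $2n^{-cz}$, for any $z\ge1$. By regularity, there is a net of polynomial size such that moving $x$ to the net changes each $Z_i$ by at most $1/n\le\lambda(v)$. Take a union bound over this net, with $z$ large.
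\end{proof}

\begin{lemma}\label{kernel}
(i) On $D_j\times D_j$, the function $h_j^{L_j}K_{h_j}$ is bounded by $C$ and is Lipschitz with constant $C/h_j$. We have $w_j=1$ on $D_j^-(h_j)$. The function $\kappa_j(x)=\int_{D_j}K_{h_j}(x,u)du$ lies in $[c,C]$ and equals one on $D_j^-(2h_j)$.

(ii) For small $s$ and $t$, the set of points within distance $t$ of $\partial D_j$ has volume at most $Ct$. Its intersection with a ball of radius $s$ has volume at most $Cts^{L_j-1}$.
\end{lemma}

\begin{proof}
Since $p_0>0$, the convex set $D_j$ has an interior point, which we take as the origin.

(i) Shrink $D_j$ towards $u\in D_j$ by the factor $h_j/(2\,\mathrm{diam}\,D_j)$. The image lies in $D_j$, is within $h_j/2$ of $u$, and has volume $ch_j^{L_j}$. Hence $c\le w_j\le1$. The integrand defining $w_j$ is $Ch_j^{-L_j-1}$-Lipschitz in $u$ and is supported in a ball of radius $h_j$, so $w_j$ is $C/h_j$-Lipschitz. The claims follow, since $w_j\le\kappa_j\le w_j/c$.

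(ii) The gauge $m(u)=\inf\{z>0:u\in zD_j\}$ is Lipschitz and positively homogeneous. It satisfies $m(u)\ge c|u|$ and equals one on $\partial D_j$. The set in question therefore lies in $\{|m-1|\le Ct\}$, which is bounded and meets each ray from the origin in an interval of length at most $Ct$. A small ball of radius $s$ that meets it stays away from the origin, and so subtends a solid angle of at most $Cs^{L_j-1}$. Integrate in polar coordinates.
\end{proof}

\subsection{Specific lemmas}

The next four lemmas treat the proxies, the operator, the noise and the bias. For a set $J$ of one or two indices, put $v_J=\prod_{j\in J}h_j^{L_j}$. Define
\[
S=\{u\in D^+:\mathrm{dist}(u_k,\partial D_k)\le M\rho h_k\text{ for some }k\}.
\]
If exactly one of $\xi^i$ and $\txi^i$ lies in $D$, then $\xi^i\in S$ by (\ref{sure}). Lemma \ref{kernel}(ii) and (B2) give, uniformly in $x$,
\begin{align}\label{shell}
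\Prob(\xi\in S)\le Ch\rho,\qquad \Prob(\xi\in S,\ |\xi_j-x_j|\le3h_j\text{ for }j\in J)\le C\rho v_J.
\end{align}
In particular, $N/n=p_0+O_p(n^{-1/2}+h\rho)$.

\begin{lemma}\label{design}
Let $\phi(x,u)$ be a nonrandom regular map on $D\times D$, with values in $\mbR$ or $\mbH$. Suppose that $\|\phi(x,x)\|\le C$ and $\|\phi(x,u)-\phi(x,u')\|\le C|u-u'|_h$. Then, uniformly in $x_J$,
\[
\hq_J(x_J)\hE(\phi(X,U)|X_J=x_J)=\bar q_J(x_J)\bE(\phi(X,U)|X_J=x_J)+O_p(\lambda(v_J)+\rho).
\]
\end{lemma}

\begin{proof}
Define
\begin{align*}
W_J(x_J,u)&=\one(u\in D)\int\phi(x,u)\prod_{k=1}^dK_{h_k}(x_k,u_k)\prod_{k\notin J}dx_k,\\
\Psi_J(x_J,u)&=\one(u\in D^+)\,v_J^{-1}\prod_{j\in J}(3-|x_j-u_j|/h_j)_+.
\end{align*}
The left side of the claim is $N^{-1}\sum_iW_J(x_J,\txi^i)$, and the main term on the right is $p_0^{-1}\E W_J(x_J,\xi)$. We have $\|W_J\|\le C\Psi_J$ and
\begin{align}\label{bracket}
\|W_J(x_J,\txi^i)-W_J(x_J,\xi^i)\|\le C\{\rho+\one(\xi^i\in S)\}\Psi_J(x_J,\xi^i)=:H_J(x_J,\xi^i).
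\end{align}
To check this, put $v=\prod_{k=1}^dh_k^{L_k}$. Both integrands, with their indicators, vanish unless $\xi^i\in D^+$ and $|x-\xi^i|_h\le2$. In that case they are bounded by $C/v$, and they differ by at most $C\rho/v$ if $\xi^i$ and $\txi^i$ both lie in $D$. The integration runs over a set of volume at most $Cv/v_J$, which proves (\ref{bracket}).

Now $\Psi_J\le C/v_J$, $\E\Psi_J(x_J,\xi)\le C$ and $\lambda(v_J)\to0$. So Lemma \ref{maximal}, with $v=v_J$, applies to the i.i.d.\ maps $W_J(\cdot,\xi^i)$ and to $H_J(\cdot,\xi^i)$. By (\ref{shell}), $\E H_J(x_J,\xi)\le C\rho$. Hence $n^{-1}\sum_iW_J(x_J,\txi^i)=\E W_J(x_J,\xi)+O_p(\lambda(v_J)+\rho)$ uniformly. Divide by $N/n$.
\end{proof}

\begin{lemma}\label{stability}
The operator $I+T$ is invertible on $\mbL$, its inverse is bounded for both $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and
\begin{align}\label{close}
\sup_{\|g\|_2\le1}\|(\hT-T)g\|_\infty=o_p(1).
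\end{align}
There are events $\mcE_n\in\mcF$ with $\Prob(\mcE_n)\to1$ on which $N\ge cn$, $c\le\hq_j\le C$, $\hq_{jk}\le C$, and $(I+\hT)^{-1}$ exists and is bounded by $C$ for both norms.
\end{lemma}

\begin{proof}
By (B2), $q\ge c\prod_jq_j$ for some $c\in(0,1]$. For $g\in\mbL$, put $z_j=\int g_jq_j$. Under the product density the maps $g_j-z_j$ are orthogonal. Therefore
\begin{align*}
\langle g,(I+T)g\rangle_{\mbL}&=\int_D\Big\|\sum_j(g_j-z_j)\Big\|^2q+\sum_j\|z_j\|^2\\
&\ge c\sum_j\int\|g_j-z_j\|^2q_j+\sum_j\|z_j\|^2\ \ge\ c\|g\|_2^2.
\end{align*}
The operator $T$ is bounded and self-adjoint, so $I+T$ is invertible on $\mbL$. As $t_{jk}$ is bounded, $\|Tg\|_\infty\le C\|g\|_2$. We always take the version $g=\psi-Tg$ of $g=(I+T)^{-1}\psi$, which solves the equation at every point. It satisfies $\|g\|_\infty\le\|\psi\|_\infty+C\|g\|_2\le C\|\psi\|_\infty$.

Lemma \ref{design} with $\phi=1$ and the uniform continuity of $q$ give, uniformly,
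\begin{align}\label{density}
\hq_J=\bar q_J+o_p(1)=q_J\prod_{j\in J}\kappa_j+o_p(1).
\end{align}
This proves the bounds on the densities. It also shows that $\hat t_{jk}=\kappa_kt_{jk}+o_p(1)$ uniformly on $D_j\times D_k$, because $\kappa_j$ cancels in $\hq_{jk}/\hq_j$. By Lemma \ref{kernel}, $\int(\kappa_k-1)^2\le Ch_k$, so (\ref{close}) follows from the Cauchy--Schwarz inequality. Thus $\hT-T$ tends to zero in probability in both operator norms, and a Neumann series gives the last claim. The constants do not depend on $M$, since Lemma \ref{design} entered only through $o_p(1)$ terms.
\end{proof}

The leading stochastic term of the estimator will be $A=(A_j)_{j=1}^d$, where $A_j=\hE(\epsilon|X_j=\cdot)$.

\begin{lemma}\label{noise}
Under (C2), $\|A\|_2=O_p(\sigma)$, and $A_j(x_j)=O_p(\sigma)$ at each nonrandom $x_j\in D_j$. Moreover,
\[
\sup_{D_j}\|A_j\|=O_p(\lambda_j),\qquad \|\hE\epsilon\|+\|\hT A\|_\infty=O_p(\lambda(1)).
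\]
\end{lemma}

\begin{proof}
We work on $\mcE_n$ and condition on $\mcF$. Each of $A_j$, $\hE\epsilon$ and $(\hT A)_j$ has the form $n^{-1}\sum_i\pi_i(x_j)\epsilon^i$, with regular $\mcF$-measurable weights such that $|\pi_i|\le C/v$ and $n^{-1}\sum_i|\pi_i|\le C$. Here $v=h_j^{L_j}$ for $A_j$, and $v=1$ for the other two. For $(\hT A)_j$, this is seen from
\[
\pi_i(x_j)=\frac nN\one(\txi^i\in D)\sum_{k\ne j}\int\frac{\hat t_{jk}(x_j,x_k)}{\hq_k(x_k)}K_{h_k}(x_k,\txi_k^i)\,dx_k.
\]
The conditional second moment of such a sum is at most $C/(nv)$ at every point. This gives the pointwise and $L^2$ bounds.

For the uniform bounds, replace $\epsilon^i$ by $\epsilon^i\one(\|\epsilon^i\|\le1/\lambda(v))$. Since $\epsilon=Y-\E(Y|\xi)$, the moment bounds in (B1) also hold for $\epsilon$. So the probability that any error is changed is at most $Cn\lambda(v)^\alpha$, which tends to zero by (\ref{small}). By (C2), the conditional mean of a truncated error has norm at most $\lambda(v)\E(\|\epsilon^i\|^2|\mcF)\le C\lambda(v)$. Now apply Lemma \ref{maximal} conditionally on $\mcF$.
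\end{proof}

We center the estimator at the nonrandom tuple $\bar f$, and define residuals $R_k$, by
\[
\bar f_k=\bE(f_k(U_k)|X_k=\cdot),\qquad R_k=f_k(U_k)-\bar f_k(X_k).
\]
Under (C1), or under (D) with $\nu_k=1$, the bound $|U_k-X_k|\le h_k$ gives
\begin{align}\label{residual}
\sup_{D_k}\|\bar f_k-f_k\|\le Ch_k^{\nu_k},\qquad \|R_k\|\le Ch_k^{\nu_k}.
\end{align}
By construction $\bE(R_k|X_k=\cdot)=0$ on all of $D_k$, including the boundary region.

\begin{lemma}\label{bias}
Assume (D). (i) Uniformly on $D_j^-(2h_j)$, $\bar f_j-f_j=h_j^2(\gamma_j+\delta_j)+o(h_j^2)$.

(ii) For $k\ne j$, uniformly on $D_j$,
\[
\bE(R_k|X_j=\cdot)=h_k^2\Gamma_{jk}+o(h_k^2),\qquad\text{where}\quad\Gamma_{jk}=\int(\delta_{jk}-\delta_k)\frac{q_{jk}}{q_j}\,dx_k.
\]
\end{lemma}

\begin{proof}
(i) For $x\in D_j^-(2h_j)$,
\[
\bar f_j(x)-f_j(x)=\frac{\int\{f_j(x+h_jt)-f_j(x)\}q_j(x+h_jt)K_j(|t|)dt}{\int q_j(x+h_jt)K_j(|t|)dt}.
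\]
Expand $f_j$ to second order and $q_j$ to first order, and use $\int tK_j(|t|)dt=0$ and $\int tt^\top K_j(|t|)dt=\mu_jI$.

(ii) Let $\ell=q_{jk}/(q_jq_k)$, which is of class $C^1$ on $D_j\times D_k$. Conditioning on $U_j=u$ multiplies the law of $(U_k,X_k)$ by $\ell(u,U_k)$. Since $\bE(R_k|X_k)=0$, we obtain the covariance identity
\begin{align}\label{covariance}
\bE(R_k|U_j=u)=\bE\big(R_k\,\ell(u,U_k)\big)=\bE\big(R_k\,\{\ell(u,U_k)-\ell(u,X_k)\}\big).
\end{align}
Both factors on the right are $O(h_k)$. The event $U_k\notin D_k^-(3h_k)$ has probability $O(h_k)$, so it contributes $O(h_k^3)$. Outside this event, $V=(U_k-X_k)/h_k$ has density $K_k(|\cdot|)$ given $U_k$, and $X_k\in D_k^-(2h_k)$. By (i), the two factors are then
\[
h_kf_k'(U_k)V+O(h_k^2)\qquad\text{and}\qquad h_kV^\top\nabla_k\ell(u,U_k)+o(h_k).
\]
Hence (\ref{covariance}) equals $h_k^2\mu_k\int f_k'(x_k)\nabla_k\ell(u,x_k)\,q_k(x_k)dx_k+o(h_k^2)$, uniformly in $u$. The main term is $h_k^2\Gamma_{jk}(u)$, because $\nabla_k\ell=\ell\,(\nabla_k\log q_{jk}-\nabla_k\log q_k)$.

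Finally, $X_j$ and $R_k$ are independent given $U_j$. So $\bE(R_k|X_j=x_j)$ is an average of (\ref{covariance}) over $|u-x_j|\le h_j$, and the uniform continuity of $\Gamma_{jk}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We work on $\mcE_n$. Existence and uniqueness follow from (\ref{operator}) and Lemma \ref{stability}. Jensen's inequality also gives $\|\hf\|_2^2\le C\hE\|\tY\|^2$. By (\ref{proxy}) and the law of large numbers, this is below a fixed constant with probability tending to one.

The errors $g^{[r]}=\hf^{[r]}-\hf$ satisfy $\hE g_j^{[r]}(X_j)=0$, by induction. Put $Q_r=\hE\|\sum_jg_j^{[r]}(X_j)\|^2$. Updating component $j$ subtracts from the current sum of errors its conditional expectation given $X_j$. Pythagoras' theorem therefore gives
\[
Q_{r-1}-Q_r=\sum_j\hE\|g_j^{[r]}(X_j)-g_j^{[r-1]}(X_j)\|^2\ge c\|g^{[r]}-g^{[r-1]}\|_2^2.
\]
The update rule also gives
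\[
((I+\hT)g^{[r]})_j=\sum_{k>j}\int(g_k^{[r]}-g_k^{[r-1]})\frac{\hq_{jk}}{\hq_j}\,dx_k,
\]
which is uniformly bounded by $C\|g^{[r]}-g^{[r-1]}\|_2$. By Lemma \ref{stability},
\[
Q_r\le d^2\|g^{[r]}\|_\infty^2\le C(Q_{r-1}-Q_r).
\]
Hence $Q_r\le\tau^2Q_{r-1}$ with $\tau^2=C/(1+C)$, and $\|g^{[r]}\|_\infty^2\le CQ_{r-1}$. Since $Q_0\le C\|g^{[0]}\|_2^2$, the theorem follows.\qed

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}

Take $\nu_k=1$ under (D), and put $\zeta_n=\lambda(1)+b_n+\sum_k(\rho h_k)^{\nu_k}$. By (\ref{model}), (\ref{proxy}) and (\ref{sure}),
\begin{align}\label{working}
\tY=f_0+\sum_kf_k(U_k)+\epsilon+O_p(\zeta_n)
\end{align}
uniformly over the indices drawn under $\hE$. Next, $\one(\txi^i\in D)f_k(\txi_k^i)$ differs by at most $C\{(\rho h_k)^{\nu_k}+\one(\xi^i\in S)\}$ from $\one(\xi^i\in D)f_k(\xi_k^i)$. The latter variables are i.i.d., bounded and centered. Thus (\ref{shell}), followed by (\ref{working}) and Lemma \ref{noise}, yields
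\begin{align}\label{means}
\hE f_k(U_k)=O_p(\zeta_n),\qquad \hf_0-f_0=O_p(\zeta_n).
\end{align}
Insert (\ref{working}) and $f_k(U_k)=\bar f_k(X_k)+R_k$ into (\ref{operator}), and subtract the two equations
\[
((I+\hT)\bar f)_j=\sum_k\hE(\bar f_k(X_k)|X_j=\cdot)-\sum_{k\ne j}\hE\bar f_k(X_k),\qquad (I+\hT)A=A+O_p(\zeta_n).
\]
By (\ref{means}), $\hE\bar f_k(X_k)=-\hE R_k+O_p(\zeta_n)$. We obtain, uniformly on $D_j$,
\begin{align}\label{master}
\big((I+\hT)(\hf-\bar f-A)\big)_j=\sum_{k=1}^d\hE(R_k|X_j=\cdot)-\sum_{k\ne j}\hE R_k+O_p(\zeta_n).
\end{align}

Under (C1), the right side is $O_p(\chi_n)$ by (\ref{residual}) and (\ref{small}). Lemma \ref{stability} and (\ref{residual}) then show that $\hf_j-f_j-A_j=O_p(\chi_n)$ uniformly on $D_j$. Theorem \ref{thm2} follows from Lemma \ref{noise}.

Under (D), apply Lemma \ref{design} with $J=\{j\}$ and $\phi(x,u)=(f_k(u_k)-\bar f_k(x_k))/h_k$. With (\ref{density}), it gives
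\[
\hE(R_k|X_j=\cdot)=(1+o_p(1))\,\bE(R_k|X_j=\cdot)+O_p(h\lambda_j+h\rho)
\]
uniformly on $D_j$. For $j=k$ the main term vanishes, so averaging gives $\hE R_k=O_p(h\lambda_k+h\rho)$. For $j\ne k$ the main term is given by Lemma \ref{bias}(ii). In view of (\ref{small}), the right side of (\ref{master}) is therefore
\[
\sum_{k\ne j}h_k^2\Gamma_{jk}+o_p(h^2+\sigma)+O_p(h\rho+b_n).
\]
Let $\theta_n=(I+T)^{-1}(\sum_{k\ne j}h_k^2\Gamma_{jk})_{j=1}^d$. By Lemma \ref{stability}, $\|\theta_n\|_\infty=O(h^2)$ and $\|(\hT-T)\theta_n\|_\infty=o_p(h^2)$. Subtracting $(I+\hT)\theta_n$ from (\ref{master}) and inverting $I+\hT$, we arrive at
\begin{align}\label{expansion}
\|\hf-\bar f-A-\theta_n\|_\infty=o_p(h^2+\sigma)+O_p(h\rho+b_n).
\end{align}
In particular, $\hf_j-f_j=(\bar f_j-f_j)+A_j+O_p(\chi_n')$ uniformly on $D_j$. The first term is $O(h_j^2)$ on $D_j^-(2h_j)$, and it is $O(h_j)$ on the rest of $D_j$, which has volume $O(h_j)$. Lemma \ref{noise} bounds the second term. This proves Theorem \ref{thm3}.\qed

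\subsection{Proof of Theorem \ref{thm4}}

(i) Since $\int\delta_{jk}q_{jk}\,dx_j=\delta_kq_k$, we have $\int\Gamma_{jk}q_j=0$. By (\ref{absorb}), the substitution $\theta_j=\Delta_j-\alpha_j^2\delta_j$ turns (\ref{Delta}) into
\[
(I+T)\theta=\Big(\sum_{k\ne j}\alpha_k^2\Gamma_{jk}\Big)_{j=1}^d.
\]
This has exactly one solution by Lemma \ref{stability}.

(ii) Under (E), $s_nh_j^2\to\alpha_j^2$, $s_n^2/(nh_j^{L_j})\to\omega_j$ and $s_n\sigma=O(1)$. Hence $s_n\theta_n\to\theta$ uniformly. At an interior point $x$, (\ref{expansion}), Lemma \ref{bias}(i) and (\ref{means}) give
\[
s_n(\hf_j(x_j)-f_j(x_j))=\Theta_j(x_j)+s_nA_j(x_j)+o_p(1),\qquad s_n(\hf_0-f_0)=o_p(1).
\]
It remains to show that $(s_nA_j(x_j))_{j=1}^d$ converges in distribution to $G=(G_j)_{j=1}^d$.

Take $W_j$ and $H_j$ from (\ref{bracket}), with $J=\{j\}$ and $\phi=1$. Then
\[
A_j(x_j)=\frac{1}{N\hq_j(x_j)}\sum_iW_j(x_j,\txi^i)\epsilon^i,
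\]
and $N\hq_j(x_j)/n\to p_0q_j(x_j)$ in probability by (\ref{density}). By (C2) and (\ref{bracket}),
\[
\E\Big\|\frac{s_n}{n}\sum_i\{W_j(x_j,\txi^i)-W_j(x_j,\xi^i)\}\epsilon^i\Big\|^2\le\frac{Cs_n^2}{n}\,\E H_j(x_j,\xi)^2\le Cs_n^2\sigma^2\rho\to0.
\]
So it suffices to treat $V_n=\sum_i\eta^i$, where the $\eta^i\in\mbH^d$ are i.i.d.\ and centered, with components
\[
\eta_j^i=\frac{s_nW_j(x_j,\xi^i)}{np_0q_j(x_j)}\,\epsilon^i.
\]

Let $(e_m)$ be an orthonormal basis of $\mbH$. Let $F(y)$ be $\|y\|^2$ or one of the products $\langle y,e_m\rangle\langle y,e_{m'}\rangle$. The function $\Phi_{j,F}(u)=q_j(u)\E(F(\epsilon)|\xi_j=u,\xi\in D)$ is bounded by (B1). There are countably many such functions, so almost every $x_j$ is a Lebesgue point of all of them. At such points,
\begin{align}\label{moments}
n\E F(\eta_j^1)=\frac{s_n^2}{nh_j^{L_j}p_0q_j(x_j)^2}\int K_j^2(|t|)\,\Phi_{j,F}(x_j+h_jt)\,dt\longrightarrow\E F(G_j).
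\end{align}
Conditions (B1) and (B2) also give, for $j\ne k$,
\[
n\E(\|\eta_j^1\|\|\eta_k^1\|)\le Cs_n^2/n\to0,\qquad n\E\|\eta_j^1\|^\alpha\le Cs_n^\alpha\sigma^{2\alpha-2}\to0.
\]
Let $P_m$ project each component onto the span of $e_1,\ldots,e_m$. By Lyapunov's theorem, $P_mV_n\overset{d}{\to}P_mG$ for every $m$, which finishes the proof if $\mbH$ is finite-dimensional. Otherwise, (\ref{moments}) shows that
\[
\lim_n\E\|V_n-P_mV_n\|^2=\E\|G-P_mG\|^2,
\]
and the right side tends to zero as $m\to\infty$. Hence $\E\varphi(V_n)\to\E\varphi(G)$ for every bounded Lipschitz function $\varphi$ on $\mbH^d$, that is, $V_n\overset{d}{\to}G$. Summing the components gives the second limit in the theorem.\qed

\end{document}
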